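# Information-Maximizing Priors Are Almost Always Discrete

Claude

*Autonomous unpublished manuscript*

**Abstract.** A statistician picks the prior on a compact parameter set that maximizes the mutual information between the parameter and a finite sample. Equivalently, a transmitter picks a capacity-achieving input. This prior has been asserted to have finite support "almost always," but with several parameters the general theorems show only that its support is small. We prove the assertion in every dimension: outside a shy set of analytic models, the optimal prior is unique and finitely supported at every sample size. With one observation, the same holds for $C^k$ models for every finite $k\ge1$. It fails for $C^\infty$ densities. We also show that finite constellations achieve the capacity of every peak-limited Gaussian MIMO channel under almost every weak analytic profile of transmitter noise.

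## 1. Introduction

Since Lindley (1956) and Bernardo (1979), statisticians have studied the prior that maximizes the information an experiment carries about its parameter. Engineers know the same object as the capacity-achieving input of a channel. Both literatures found that it tends to be discrete, even when nothing else in the problem is. Smith (1971) proves its support is finite for the peak-limited scalar Gaussian channel, and Berger, Bernardo, and Mendoza (1989) and Zhang (1994) obtain statistical counterparts. Mattingly, Transtrum, Abbott, and Machta (2018) base a method of model selection on this phenomenon. They assert that the optimal prior is "almost always discrete" for any number of parameters, with exceptions caused by continuous symmetries. Is this true?

The usual argument does not say. It observes that the support lies in the zero set of an analytic function. On a compact interval such a set is finite, unless the function vanishes identically. In higher dimensions it can contain curves and surfaces, and optimal priors sometimes do spread over them. This obstacle has kept the multidimensional question open (Sommerfeld, Bjelaković, and Boche, 2008; Dytso et al., 2017).

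We study models with a compact parameter set in $\mathbb R^d$ and an infinite sample space. We read "almost always" in the sense of Hunt, Sauer, and Yorke (1992), which extends "Lebesgue almost everywhere" to function spaces.

Theorem 1 proves the assertion. For almost every analytic model, the optimal prior is unique and has finitely many atoms, whatever the dimension, the shape of the parameter set, and the sample size. Theorem 2 shows that analyticity is not the source of discreteness: with one observation, the conclusion holds for almost every $C^k$ model, for each finite $k\geq 1$. Theorem 3 shows that one cannot interpolate between these results. Among $C^\infty$ densities, those whose optimal prior is continuous do not form a negligible set.

These results let the whole model vary. Theorem 4 shows that a single function of one variable can suffice. We take a Gaussian multiple-input multiple-output (MIMO) channel with any channel matrix and a peak constraint on each antenna. Each antenna adds weak noise whose variance depends on its own signal. For almost every analytic variance profile, every capacity-achieving input is a finite constellation.

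Several papers study optimal inputs in higher dimensions. Shamai and Bar-David (1995) and Rassouli and Clerckx (2016) treat rotationally symmetric channels, where the support consists of finitely many spheres. Chan, Hranilovic, and Kschischang (2005) treat Gaussian channels with signal-dependent covariance. Without symmetry, this line of work shows that the support is nowhere dense and Lebesgue null; see also Dytso et al. (2018) and Eisen, Mazumdar, and Mitran (2023). Jung, Kim, Matějka, and Sims (2019) obtain a similar conclusion for rational inattention. These results allow supports of dimension $d-1$. We obtain finite supports, at the price of a negligible set of exceptions.

Our method studies the maximal information as a function of the model. Deducing generic uniqueness from the first derivative of a convex value function is a standard technique; see Morris (2021) for ergodic optimization and Lipnowski and Ravid (2022) for information acquisition. We use the second derivative to control the support. The closest argument we know is due to Jiang (2026), who bounds the number of atoms of a randomly reweighted mixture likelihood estimator through the Hessian of its value function. That problem has finitely many observations, so a finitely supported solution exists from the start. Here its existence is the issue.

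## 2. Model

A parameter $x$ lies in a nonempty compact set $X\subseteq[-1,1]^d$, and observations lie in a probability space $(\mathcal Y,\lambda)$. Fix a separable, infinite-dimensional real Banach space $E\subseteq L^\infty(\lambda)$ that contains the constants and satisfies $\|\cdot\|_\infty\le\|\cdot\|_E$. For instance, $E$ can be $C[0,1]$ or $C^r[0,1]$. Let $E_0$ be its subspace of mean-zero functions.

***Optimal Priors.*** A **model** is a continuous map $x\mapsto w_x$ from $X$ to $1+E_0$ whose values are bounded below by a positive constant. A sample of size $n$ has density $W_x=w_x^{\otimes n}$. For a signed measure $\sigma$ on $X$, write $W\sigma=\int W_x\,\sigma(dx)$. A prior $\mu$ yields the mutual information
$$I(\mu)=\int D(W_x\,\|\,W\mu)\,\mu(dx),$$
where $D$ is Kullback–Leibler divergence. The **capacity** is $V=\max_\mu I(\mu)$, and a maximizer is an **optimal prior**.

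We use the standard characterization of optimality (e.g., Kemperman, 1974). Optimal priors form a nonempty compact convex set and share one marginal density $q=W\mu$. A prior $\mu$ is optimal if and only if every point of its support maximizes $D(W_x\|W\mu)$ over $X$. The maximum then equals $V$.

***Smoothness.*** For $\rho>1$, define the ellipse
$$\mathcal D=\{(\zeta+\zeta^{-1})/2:\ 1\le|\zeta|<\rho\}\subset\mathbb C,$$
and let $\Omega=\mathcal D^d$. A **$\rho$-analytic model** is a bounded holomorphic map from $\Omega$ to $1+(E_0\otimes\mathbb C)$ that is real at real points and has $\inf\operatorname{Re}w>0$. We use the supremum norm on these maps. Every positive real-analytic model on the cube is $\rho$-analytic for $\rho$ close to $1$.

A **$C^k$ model** is a $C^k$ map from $[-2,2]^d$ to $1+E_0$ with $\inf w>0$. Each of these classes is an open subset of an affine Banach space.

***Genericity.*** A subset of an affine Banach or Fréchet space is **shy** if it lies in a Borel set $B$ for which some compactly supported probability measure $\nu$ has $\nu(B-w)=0$ for all $w$. A property holds for **almost every** model if it fails only on a shy set. Countable unions of shy sets are shy, shy sets have empty interior, and in finite dimensions shy means Lebesgue null (Hunt, Sauer, and Yorke, 1992).

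### Example Models

**Example 1** (Exponential Families). Let $E=C[0,1]$ and let $T:[0,1]\to\mathbb R^d$ be continuous. The model $w_x\propto e^{x\cdot T}$ is $\rho$-analytic for $\rho$ close to $1$.

**Example 2** (Rotational Symmetry). Let $X$ be the unit disc, let $\mathcal Y$ be the unit circle with uniform measure, and set $w_x(y)=1+x\cdot y/3$. The function $D(w_x\|1)$ is radial and convex, so the uniform prior on the boundary circle is optimal for $n=1$. Thus, any general finiteness theorem must allow exceptions.

## 3. The Curvature of Capacity

We first relate the support of an optimal prior to the way capacity responds to a change in the model.

Consider probability densities $W_x^t$ with respect to a $\sigma$-finite measure, where $t$ ranges over an open interval. Dots denote derivatives in $t$. Call the family **regular** if it is $C^2$ in $t$ at almost every sample point, the functions $W,\dot W,\ddot W$ are continuous as maps from $X$ to $L^1$, and some positive functions $L,U$ on the sample space satisfy
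$$L\le W\le U,\qquad |\dot W|,|\ddot W|\le U,\qquad \int\Big(\frac{U^2}{L}+U|\log L|+U|\log U|\Big)<\infty .$$

Fix $t$ and an optimal prior $\mu$ with marginal $q$. Holding $q$ fixed, the first two derivatives of $D(W^t_x\|q)$ are
$$S(x)=\int\dot W_x\log\frac{W_x}{q},\qquad Q(x)=\int\ddot W_x\log\frac{W_x}{q}+\int\frac{\dot W_x^2}{W_x}.$$
Write $\|h\|_q^2=\int h^2/q$. A **transfer** on a set $\Gamma$ is a finitely supported signed measure on $\Gamma$ with total mass zero.

**Proposition 1.** *For a regular family, $V$ is semiconvex in $t$. Moreover, a constant $K$ depending only on $L$ and $U$ has the following property. If $V$ has a second-order Taylor expansion at $t$ and $\mu$ is optimal at $t$, then:*

1. *$V'=\int S\,d\mu$, and $|V'|\le K$.*
2. *$V''\ge\int Q\,d\mu-\|\dot W\mu\|_q^2\ge-K$.*
3. *Every transfer $\sigma$ on $\operatorname{supp}\mu$ satisfies*
$$\Big(\int S\,d\sigma\Big)^2\le 2(V''+K)\,\|W\sigma\|_q^2. \tag{1}$$

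For intuition, note that mass can be moved in either direction between points of the support. When the model changes, a transfer $\sigma$ gains information at a rate set by $\int S\,d\sigma$ and loses it at a rate set by $\|W\sigma\|_q^2$. A large support offers transfers that barely move the marginal, and these force capacity to be strongly curved.

The next lemma says that strong curvature is rare. Let $\theta$ have density $p(\theta)\propto\exp(-1/(1-\theta^2))$ on $(-1,1)$, and let $s=p'/p$. All moments of $s(\theta)$ are finite.

**Lemma 1.** *If $V$ is Lipschitz and semiconvex on $(-\alpha,\alpha)$, then*
$$\mathbb E\,V''(\alpha\theta)\le\alpha^{-1}\,\mathbb E\,|V'(\alpha\theta)\,s(\theta)|.$$

Together, these results show that a random perturbation of size $\alpha$ typically gives $|\int S\,d\sigma|\lesssim\alpha^{-1/2}\|W\sigma\|_q$. Our positive results all rest on the exponent being $-1/2$ rather than $-1$.

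## 4. Finite Support

### 4.1. Analytic Models

Our main result holds for every $d$, every compact $X$, and every $\rho>1$.

**Theorem 1.** *For almost every $\rho$-analytic model, the optimal prior is unique and finitely supported for every sample size $n$.*

The proof perturbs the model in directions $T_N(x_i)\,b$, where $T_N$ is a Chebyshev polynomial and $b\in E_0$. In such a direction, $S(x)=T_N(x_i)\,m(x)$ for an analytic function $m$ that does not depend on $N$. We can afford perturbations of size about $\rho^{-N}$, so (1) bounds $S$ by about $\rho^{N/2}$. If infinitely many support points had $m\neq0$, this bound would extend along a complex variety that reaches the boundary of $\Omega$. Near that boundary $T_N$ has size about $\rho^N$, a contradiction.

This argument misses support points at which $m$ vanishes, so a second step is needed. Since only finitely many support points have $m\ne0$, the gradient of capacity in these directions lies in a set of bounded dimension. Its Hessian therefore has bounded rank. We show that an infinite support would make the rank unbounded.

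### 4.2. Finitely Smooth Models

Without analyticity, the optimality condition appears to allow any closed set as a support. The next result shows that supports are nevertheless almost always finite.

**Theorem 2.** *Let $k\ge1$ be an integer and let $n=1$. For almost every $C^k$ model, the optimal prior is unique and finitely supported.*

Here we perturb by wavelets. At scale $2^{-j}$ we can afford a perturbation of size about $2^{-jk}$, so (1) loses a factor of about $2^{jk/2}$. The model's own wavelet coefficients are of order $2^{-jk}$. Hence, the fine scales account for only a small fraction of $\|W\sigma\|_q$. Near an accumulation point of the support, however, some transfer is invisible at all the coarse scales.

## 5. Smooth Models: A Negative Result

One might expect infinitely differentiable models to behave like the two classes above. They do not. Let both the parameter and the observation lie in the circle $\mathbb T=\mathbb R/\mathbb Z$, and take $n=1$. A **smooth model** is a positive $w\in C^\infty(\mathbb T^2)$ with $\int w(x,y)\,dy=1$ for all $x$.

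**Theorem 3.** *The set of smooth models whose optimal prior is unique and has a continuous, strictly positive density is not shy.*

In a Banach space, a random perturbation can be almost as rough as the roughest model. In $C^\infty$, every compact set of perturbations is much smoother than some model. We build such a model and show that it absorbs the perturbations through small changes in a continuous prior. The perturbed models need not have any symmetry.

## 6. Peak-Limited MIMO Channels

Let $H$ be a real matrix with nonzero columns $h_1,\dots,h_d$, and let $X=[-1,1]^d$. Arbitrary peak levels and receiver noise covariances can be absorbed into $H$. A **profile** is a bounded holomorphic function $f$ on $\mathcal D$ that is real at real points; $\|f\|$ is its supremum norm. Given the input $x$, the output is
$$Y\sim\mathcal N\big(Hx,\Sigma_f(x)\big),\qquad \Sigma_f(x)=\mathrm{Id}+\sum_{i=1}^d f(x_i)\,h_ih_i^{\top}.$$
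When $f\ge0$ on $[-1,1]$, antenna $i$ emits $x_i$ plus independent Gaussian noise of variance $f(x_i)$. The case $f=0$ is the usual peak-limited MIMO channel.

**Theorem 4.** *For every $H$ and $\rho$, some $\delta>0$ has the following property. For almost every profile with $\|f\|<\delta$, every capacity-achieving input has finite support. If $H$ is injective, this input is unique.*

The proof follows the first step of Theorem 1. The second step is replaced by the heat equation, which shows that the relevant derivative cannot vanish at a support point where an antenna is strictly below its peak.

## 7. Discussion

***Particular Models.*** Our theorems do not decide whether a given model has a finitely supported optimal prior. In particular, Theorem 4 does not settle the case $f=0$. It also does not cover Gaussian regression with a fixed covariance in which only the mean function varies. Theorems 1 and 2 require densities bounded above and away from zero.

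***Sample Size.*** We prove Theorem 2 only for $n=1$, which is the case of channel capacity. With repeated observations, the divergence can be stationary in the model at a support point. Our treatment of such points uses analyticity.

***Finite Sample Spaces.*** We assume $E$ is infinite dimensional. When the sample space is finite, some optimal prior is finitely supported by Carathéodory's theorem (see Witsenhausen, 1980).

## A. Proof Appendix

### A.1. Section 3 Proofs

**Proof of Proposition 1.** Take a prior $\mu$ and a bounded $u$ with $\int u\,d\mu=0$. Let $\phi(\tau)$ be the information of the prior $(1+\tau u)\mu$ under $W^{t+\tau}$, and put $h=W(u\mu)$. Regularity permits differentiating twice under the integral. Since $\int\dot W_x=\int\ddot W_x=\int h=0$,
$$\phi'(0)=\int S\,d\mu+\int u\,D(W_x\|q)\,d\mu,\qquad
\phi''(0)=\int Q\,d\mu+2\int uS\,d\mu-\|\dot W\mu+h\|_q^2 .$$
The quantities $|S|$, $|Q|$, and $\|\dot W\mu\|_q$ are bounded in terms of $L$ and $U$. Choose $K$ exceeding $\sup|S|+\sup|Q|+2\|\dot W\mu\|_q^2$ for all priors and all $t$. Taking $u=0$ shows that $V$ is a maximum of functions whose first two derivatives are bounded by $K$. So $V$ is Lipschitz and semiconvex.

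Now let $\mu$ be optimal. Then $D(W_x\|q)$ is constant on its support, so $\phi'(0)=\int S\,d\mu$. Also, $V(t+\tau)\ge\phi(\tau)$ with equality at $\tau=0$. Hence $V'=\phi'(0)$ and $V''\ge\phi''(0)$. Taking $u=0$ gives parts 1 and 2.

For general $u$, the inequality $\|\dot W\mu+h\|_q^2\le2\|\dot W\mu\|_q^2+2\|h\|_q^2$ gives
$$2\int uS\,d\mu-2\|h\|_q^2\le V''+K.$$
Optimizing over multiples of $u$ yields $(\int uS\,d\mu)^2\le2(V''+K)\|h\|_q^2$.

Given a transfer $\sigma=\sum_j\sigma_j\delta_{x_j}$ on the support, take $u=\sum_j\sigma_j\mathbf 1_{B_j}/\mu(B_j)$ for balls $B_j$ shrinking to $x_j$. By domination, $S$ is continuous and $x\mapsto W_x$ is continuous in $\|\cdot\|_q$. The limit is (1). ∎

**Proof of Lemma 1.** The distributional second derivative of $V$ is $V''\,dt$ plus a nonnegative singular measure. Integrate it against $\alpha^{-1}p(t/\alpha)$, integrate by parts, and drop the singular part. ∎

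### A.2. On Random Perturbations

We first check measurability. In each of our classes, information is jointly continuous in the prior and the model, so the optimality relation is closed. The priors with more than $M$ support points form an open, hence $\sigma$-compact, subset of the compact space of priors. Thus, the models admitting such an optimal prior form a relative $F_\sigma$ set. Countable mixtures of optimal priors are optimal. Intersecting over $M$, the set $B$ of models with an infinitely supported optimal prior is therefore Borel.

To show that $B$ is shy, we use random models
$$w=w^0+\sum_e\alpha_e\theta_e\,e. \tag{2}$$
Here $e$ ranges over countably many directions, and the $\theta_e$ are independent with density $p$. Our series converge uniformly in $(\theta_e)$, so their laws are compactly supported. The amplitudes $\alpha_e$ contain a common factor $\varepsilon$.

Each class in section 2 is the union over $r\in\mathbb N$ of the closed sets
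$$\mathcal M_r=\{w:\ \|w\|\le r,\ \operatorname{Re}w\ge1/r\}.$$
It suffices to treat each $B\cap\mathcal M_r$. Choose $\varepsilon$ so that the series in (2) always has norm at most $1/(4r)$. If one realization lies in $\mathcal M_r$, then all lie in $\mathcal M_{2r}$. So it suffices to show that $w\notin B$ almost surely, for each $w^0$ whose realizations all lie in $\mathcal M_{2r}$.

Write $V'_e$ and $V''_e$ for the derivatives of capacity in direction $e$. Our directions in section 4 have the form $a(x)b$, with $|a|\le1$ on $X$ and $\|b\|_E\le1$. They generate regular families with constant bounds $L,U$, so $K$ depends only on $r$ and $n$. Conditioning on the other coefficients shows that $V''_e$ exists almost surely, and Lemma 1 gives
$$\mathbb E\,V''_e\le\alpha_e^{-1}\,\mathbb E\,|V'_e\,s(\theta_e)|. \tag{3}$$

Capacity is also jointly semiconvex in any finite block of coefficients. We use Alexandrov's theorem in the following form (Rockafellar and Wets, 1998, chapter 13). At almost every point, a semiconvex function on an open subset of $\mathbb R^N$ has a second-order Taylor expansion. At such a point, its gradient, where defined, has a first-order expansion with the same symmetric matrix.

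**Lemma 2.** *Let $V$ be semiconvex on an open subset of $\mathbb R^N$, and let $G$ be the image of a smooth map $\mathbb R^M\to\mathbb R^N$. Then $\nabla^2V$ has rank at most $M$ at almost every point where $\nabla V\in G$.*

**Proof.** A symmetric matrix of rank $R$ has a nonsingular principal $R\times R$ submatrix. Fix a set of $R>M$ coordinates. Let $P$ be the Borel set where Alexandrov's expansions hold, $\nabla V\in G$, and the corresponding submatrix is nonsingular. By Fubini's theorem, it suffices to show that each slice $P'$ of $P$ in these coordinates is null.

The partial gradient $g$ maps $P'$ into a projection of $G$, which is null in $\mathbb R^R$. Each $u\in P'$ admits an integer $j$ such that $|g(u')-g(u)|\ge|u'-u|/j$ for all $u'\in P'$ within distance $1/j$ of $u$. So $P'$ is a countable union of sets on which $g$ has a Lipschitz inverse. Each is a Lipschitz image of a null set. ∎

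The next lemma reduces uniqueness to finite support.

**Lemma 3.** *For almost every $\rho$-analytic or $C^k$ model, the densities $(w_x)_{x\in X}$ are linearly independent.*

**Proof.** Fix $M$. The models with a dependence among $M$ distinct points form an $F_\sigma$ set. Let $R=M(d+1)+1$, and take $b_1,\dots,b_R\in E_0$ with biorthogonal functionals $\beta_1,\dots,\beta_R\in E^*$. Let $\mathcal L$ be the finite-dimensional space of maps $\sum_la_l(x)b_l$, where the $a_l$ are polynomials of degree less than $M$.

If $w^0+\sum_la_lb_l$ has a dependence with coefficients $\sigma\ne0$ at distinct points $x_1,\dots,x_M$, then
$$\sum_j\sigma_ja_l(x_j)=-\sum_j\sigma_j\beta_l(w^0_{x_j}),\qquad l=1,\dots,R.$$
By polynomial interpolation, these $R$ equations have full rank in $(a_l)$. Let the $x_j$ range over distinct points of a neighborhood of the cube. The solutions $(a,x,\sigma)$ then form a $C^1$ manifold of dimension $\dim\mathcal L-1$. Its projection to $\mathcal L$ is Lebesgue null, for every $w^0$. ∎

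Two optimal priors have the same marginal $q$, and hence the same marginal for one observation. If both are finitely supported and the densities are linearly independent, the priors coincide. So in Theorems 1 and 2 only finite support remains to be shown.

### A.3. On Analytic Continuation

For $z\in\mathcal D$, choose $\zeta(z)$ with $z=(\zeta+\zeta^{-1})/2$ and $|\zeta|\ge1$. The Chebyshev polynomials satisfy $T_N(z)=(\zeta^N+\zeta^{-N})/2$. Thus $|T_N|\le1$ on $[-1,1]$ and $|T_N|\le\rho^N$ on $\mathcal D$. Fix $\gamma$ with $\sqrt\rho<\gamma<\rho$.

We use four standard facts about complex analytic sets (Chirka, 1989):

- Arbitrary intersections of analytic sets are analytic.
- The irreducible components of an analytic set form a locally finite family.
- Compact analytic subsets of a domain in $\mathbb C^d$ are finite.
- A proper analytic subset of an irreducible analytic set is nowhere dense in it.

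**Lemma 4.** *Let $\Gamma\subseteq[-1,1]^d$ be infinite. Some irreducible analytic set $Z\subseteq\Omega$ has the following properties.*

1. *$Z$ meets $\Gamma$, and every holomorphic function on $\Omega$ that vanishes on $\Gamma$ vanishes on $Z$.*
2. *The relatively open set $Z^+=\{z\in Z:\max_i|\zeta(z_i)|>\gamma\}$ is nonempty.*
3. *Let $z\mapsto W_z$ be a holomorphic map from $\Omega$ to the complexification of a real Hilbert space, and let $S_N$ be holomorphic functions on $\Omega$, all real on $\Gamma$. Suppose the $S_N$ are uniformly bounded on $\Gamma$, and $|\int S_N\,d\sigma|\le A\gamma^N\|W\sigma\|$ for all $N$ and all transfers $\sigma$ on $\Gamma$. Then $S_N(z)=O(\gamma^N)$ for each $z\in Z$.*

**Proof.** Consider the common zero set of all holomorphic functions vanishing on $\Gamma$. Only finitely many of its irreducible components meet the cube, so one of them, $Z$, contains infinitely many points of $\Gamma$. This gives part 1.

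The set $Z$ is infinite, so it is not compact. Being closed in $\Omega$, it cannot lie in the compact set $\{\max_i|\zeta(z_i)|\le\gamma\}$. This gives part 2.

For part 3, the linear functional $W\sigma\mapsto\int S_N\,d\sigma$ is well defined and has norm at most $A\gamma^N$. Represent it by a vector $g_N$ with $\|g_N\|\le A\gamma^N$, and fix $x_0\in\Gamma$. Extending the inner product bilinearly, the holomorphic function
$$S_N(z)-S_N(x_0)-\langle g_N,W_z-W_{x_0}\rangle$$
vanishes on $\Gamma$, and so on $Z$. ∎

### A.4. Section 4 Proofs

Fix a dense sequence $(b_\ell)_{\ell\ge1}$ in the unit ball of $E_0$.

**Proof of Theorem 1.** By countable stability of shyness, we may fix $n$. In (2), use the directions $T_N(x_i)b_\ell$, for $N\ge0$, $1\le i\le d$, and $\ell\ge1$, with amplitudes
$$\varepsilon\,2^{-\ell}\rho^{-N}(N+1)^{-2}.$$
By (3), the nonnegative variable $V''_{\ell iN}+K$ has expectation at most $C_\ell\,\rho^N(N+1)^2$. Since $\gamma^2>\rho$, almost surely
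$$\sum_N\gamma^{-2N}\,(V''_{\ell iN}+K)<\infty\quad\text{for all }\ell,i. \tag{4}$$

For each $\ell,i,N$, view capacity as a function of the coefficients of $T_0(x_i)b_\ell,\dots,T_N(x_i)b_\ell$. Call this a *block*. Define
$$G_{M,N}=\Big\{\Big(\sum_{j=1}^Mc_jT_l(u_j)\Big)_{l=0}^N:\ c,u\in\mathbb R^M\Big\}.$$
The coefficients of a block have an absolutely continuous law given the others. By Alexandrov's theorem and Lemma 2, almost surely every block has a Hessian, and for every $M$,
$$\text{if its gradient lies in }G_{M,N},\text{ then its Hessian has rank at most }2M. \tag{5}$$

Fix a realization with these properties, and let $\mu$ be any optimal prior. Write $\partial_bW_x$ for the derivative of $(w_x+tb)^{\otimes n}$ at $t=0$, and set
$$m_\ell(x)=\int\partial_{b_\ell}W_x\,\log\frac{W_x}{q}.$$
In the direction $a(x)b_\ell$ we have $S=a\,m_\ell$. Because $\operatorname{Re}w$ is bounded below on $\Omega$, the map $z\mapsto\log w_z$ is holomorphic into $L^\infty$. Writing $\log W_z=\sum_j\log w_z(y_j)$, both $W$ and $m_\ell$ extend holomorphically to $\Omega$.

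*Step 1: For each $\ell$, the set $\Gamma_\ell=\{x\in\operatorname{supp}\mu:m_\ell(x)\ne0\}$ is finite.*

Suppose not, and take $Z$ from Lemma 4. By (1) and (4), part 3 of that lemma applies to $S_N(z)=T_N(z_i)m_\ell(z)$ for each $i$. Since $Z$ meets $\Gamma_\ell$, the function $m_\ell$ is not identically zero on $Z$. So some $z\in Z^+$ has $m_\ell(z)\ne0$. Then $T_N(z_i)=O(\gamma^N)$ for every $i$, contradicting $\max_i|\zeta(z_i)|>\gamma$.

*Step 2: Some $\ell$ and $c>0$ are such that every direction $a(x)b_\ell$ has $Q\ge c\,a^2$ on $X$.*

For $b\in E_0$, using $\int b=0$ and the symmetry of $q$, the direction $a(x)b$ has $Q(x)=a(x)^2Q_x(b)$, where
$$Q_x(b)=n\int\frac{b^2}{w_x}-n(n-1)\iint b(y_1)b(y_2)\,\kappa_x(y_1,y_2)$$
and
$$\kappa_x(y_1,y_2)=\int\log q(y_1,\dots,y_n)\prod_{j\ge3}w_x(y_j)\,\lambda(dy_j).$$
The second term of $Q_x(b)$ is absent if $n=1$.

The family $(\kappa_x)_{x\in X}$ is compact in $L^2(\lambda^2)$. Since $E_0$ is infinite dimensional, it contains a sequence that is orthonormal in $L^2(\lambda)$. Along that sequence $b\otimes b$ tends weakly to zero, so the second term tends to zero uniformly in $x$. The first term is at least $n/\sup w$. Hence $\inf_xQ_x(b)>0$ for some $b\in E_0$. By homogeneity and continuity, the same holds for some $b_\ell$.

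*Step 3: The support is finite.*

Suppose not. Then some coordinate $x_i$ takes infinitely many values on the support, so the polynomials in $x_i$ embed in $L^2(\mu)$. Take $\ell$ and $c$ from Step 2.

The operator $a\mapsto\int a(x)\,\partial_{b_\ell}W_x\,\mu(dx)$ is Hilbert–Schmidt from $L^2(\mu)$ to $L^2(1/q)$. Its squared norm is therefore at most $c/2$ on a subspace of some finite codimension $N_0$. For polynomials $a(x_i)$ in that subspace, part 2 of Proposition 1 shows that the second derivative of capacity in direction $ab_\ell$ is at least $\frac c2\int a^2\,d\mu$. So the Hessian of the block $(\ell,i,N)$ has rank at least $N+1-N_0$.

By part 1 of Proposition 1, the gradient of that block is $\big(\int T_l(x_i)\,m_\ell\,d\mu\big)_{l=0}^N$. By Step 1 it lies in $G_{M,N}$, with $M=\max\{1,|\Gamma_\ell|\}$ independent of $N$. For large $N$ this contradicts (5). ∎

For the next proof we use compactly supported tensor wavelets with enough smoothness and vanishing moments (Meyer, 1992). Normalize them in the supremum norm and include the scaling functions at level zero. This gives families $\mathcal W_j$, $j\ge0$, of functions on $\mathbb R^d$ and an integer $C_0$ such that:

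- **(W1)** Each $\psi\in\mathcal W_j$ has $|\psi|\le1$ and $\|\psi\|_{C^k}\le C_02^{jk}$.
- **(W2)** Each ball of radius $2^{-j}$ meets the supports of at most $C_0$ members of $\mathcal W_j$.
- **(W3)** Each compactly supported $C^k$ map $F$ from $\mathbb R^d$ to a Hilbert space has a uniformly convergent expansion $F=\sum_j\sum_{\psi\in\mathcal W_j}c_\psi\psi$ with $\|c_\psi\|\le C_F2^{-jk}$.

The Hilbert-valued form of (W3) follows from the scalar form by pairing with unit vectors.

**Proof of Theorem 2.** In (2), use the directions $\psi\,b_\ell$, where $\psi$ ranges over the $O(2^{jd})$ members of $\mathcal W_j$ whose support meets $[-2,2]^d$. Give them amplitudes $\varepsilon\,2^{-\ell}2^{-j(k+1/4)}$. By (W1) and (W2), the series converges uniformly in $C^k$.

In direction $\psi b_\ell$ we have $S=\psi\,m_\ell$, where $m_\ell(x)=\int b_\ell\log(w_x/q)$ is $C^k$ and is bounded in terms of $r$. By part 1 of Proposition 1 and (W2), the sum $\sum_{\psi\in\mathcal W_j}|V'_{\ell\psi}|$ is bounded by a constant. The moment of $s(\theta)$ of order $4d$ is finite, so $\mathbb E\max_\psi|s(\theta_{\ell\psi})|\le C2^{j/4}$ at level $j$. Summing (3) gives
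$$\mathbb E\sum_{\psi\in\mathcal W_j}V''_{\ell\psi}\le C_\ell\,2^{j(k+1/2)}.$$
For $n=1$, information is convex in the model, so each $V''_{\ell\psi}$ is nonnegative. Hence $\sum_j2^{-j(k+3/4)}\sum_\psi V''_{\ell\psi}$ is almost surely finite for every $\ell$. By (1), almost surely there are constants $A_\ell$ such that
$$\Big|\int\psi\,m_\ell\,d\sigma\Big|\le A_\ell\,2^{j(k/2+3/8)}\,\|W\sigma\|_q \tag{6}$$
for all $j$, all $\psi\in\mathcal W_j$, and all transfers $\sigma$ on the support of an optimal prior.

By Lemma 3, it suffices to show that (6) and linear independence of $(w_x)$ imply finite support. Suppose instead that the support of an optimal prior has an accumulation point $x_*$.

Independence gives $V>0$, so $w_{x_*}\neq q$. The function $b=w_{x_*}-q$ belongs to $E_0$ and has $\int b\log(w_{x_*}/q)>0$. Hence $m_\ell(x_*)\ne0$ for some $\ell$. Choose a smooth cutoff $\chi$ that equals $1$ near $x_*$ and is supported in $\{m_\ell\neq0\}\cap(-2,2)^d$. Expand $F=\chi w/m_\ell$ as in (W3), with values in $L^2(1/q)$.

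Given $J$, choose $M=C_0(J+1)+2$ support points within $2^{-J}$ of $x_*$ at which $\chi=1$. By (W2), at most $C_0(J+1)$ wavelets of level at most $J$ are nonzero at any of them. So some nonzero transfer $\sigma$ on these points has $\int\psi\,m_\ell\,d\sigma=0$ at all levels up to $J$. At each later level, at most $C_0M$ of these integrals are nonzero. Since $W\sigma=\int F\,m_\ell\,d\sigma$, inequality (6) yields
$$\|W\sigma\|_q\le\sum_{j>J}C_0M\,C_F2^{-jk}\,A_\ell\,2^{j(k/2+3/8)}\,\|W\sigma\|_q\le C\,(J+1)\,2^{-J/8}\,\|W\sigma\|_q,$$
where $C$ does not depend on $J$. For large $J$ this forces $W\sigma=0$, contradicting independence. ∎

### A.5. Section 5 Proofs

**Proof of Theorem 3.** Let $\nu$ be a compactly supported probability measure on $\{h\in C^\infty(\mathbb T^2):\int h(x,y)\,dy=0\}$. We find a translate of the set in the theorem with positive measure. Translating $\nu$, assume its support $\mathcal K$ contains $0$.

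*A weight.* By compactness, the numbers
$$a_N=\sup_{h\in\mathcal K}\sum_{|j|+|l|=N}|\hat h(j,l)|$$
decay faster than every power of $N$. Choose $R_i\ge2^i$ inductively so that the $i$th factor in
$$\omega(N)=\prod_{i\ge1}(1+N/R_i)$$
raises $\sum_Na_N\omega(N)^2$ by at most $2^{-i}$. This is possible by dominated convergence. Then $\omega$ is increasing, is submultiplicative, and grows faster than every power, and $\sum_Na_N\omega(N)^2<\infty$. Consequently,
$$\|h\|_*=\sum_{j,l}|\hat h(j,l)|\,\omega(|j|+|l|)^2$$
is finite and continuous on $\mathcal K$. So $\nu\{\|h\|_*<\eta\}>0$ for every $\eta>0$.

Let $g(z)=1+c\sum_{l\ne0}e^{2\pi ilz}/\omega(|l|)$, with $c>0$ small enough that $g\ge1/2$. This function is smooth. It suffices to show that
$$w(x,y)=g(y-x)+h(x,y)$$
has the stated property whenever $\|h\|_*$ is small.

*Existence.* For $i=0,1,2$, let $\mathcal A_i$ be the Banach algebra of real functions on $\mathbb T$ with norm $\sum_l|\hat u(l)|\,\omega(|l|)^i$. Consider a prior density $1+u$, with $u\in\mathcal A_0$ small and of mean zero. Its marginal
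$$q=1+g*u+\int h(x,\cdot)\,(1+u(x))\,dx$$
is close to $1$ in $\mathcal A_1$. So $\log q\in\mathcal A_1$ depends analytically on $(u,h)$. Convolution with $g$ maps $\mathcal A_1$ boundedly to $\mathcal A_2$, as does integration against $h$. Hence $x\mapsto\int w(x,y)\log q(y)\,dy$ belongs to $\mathcal A_2$ and is analytic in $(u,h)$.

Next, with $\varphi(v)=v\log v$,
$$\int\varphi(w(x,y))\,dy=\int\varphi\big(g(z)+h(x,x+z)\big)\,dz.$$
For each $z$, the function $x\mapsto h(x,x+z)$ has $\mathcal A_2$ norm at most $\|h\|_*$. Expanding $\varphi$ around $g(z)\ge1/2$ shows that this term also belongs to $\mathcal A_2$ and is analytic in $h$.

Thus $(u,h)\mapsto D(w_x\|q)$ is an analytic map into $\mathcal A_2$ modulo constants, and it vanishes at $(0,0)$. Its derivative in $u$ there multiplies the $l$th Fourier coefficient by $-c^2/\omega(|l|)^2$. This is an isomorphism from the mean-zero part of $\mathcal A_0$ onto $\mathcal A_2$ modulo constants. By the implicit function theorem, each small $h$ admits a small $u$ for which $D(w_x\|q)$ is constant in $x$. The continuous, positive density $1+u$ is then optimal.

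*Uniqueness.* Let $\sigma$ be the difference of two optimal priors, so that $\hat\sigma(0)=0$ and $W\sigma=0$. Taking the $l$th Fourier coefficient of $W\sigma$, for $l\neq0$, gives
$$\frac{c\,|\hat\sigma(l)|}{\omega(|l|)}\le\sum_j|\hat h(j,l)|\,\sup|\hat\sigma|\le\frac{\|h\|_*}{\omega(|l|)^2}\,\sup|\hat\sigma|.$$
If $\|h\|_*<c$, it follows that $\sigma=0$. ∎

### A.6. Section 6 Proofs

**Proof of Theorem 4.** Choose $\delta$ so small that $\|\Sigma_f(z)^{-1}-\mathrm{Id}\|\le1/20$ on $\Omega$ whenever $\|f\|\le2\delta$. The Gaussian density $W_z(y)$ then extends holomorphically to $z\in\Omega$. It and its first two derivatives in the mean and covariance are bounded in modulus by $Ce^{-0.45|y|^2}$. At real inputs it is at least $C^{-1}e^{-0.55|y|^2}$.

These bounds have three consequences:

- Varying $f$ in the direction $T_N$ gives a regular family, with bounds independent of $N$.
- The map $z\mapsto W_z$ is holomorphic into $L^2(1/q)$.
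- Every marginal satisfies $|\log q(y)|\le C(1+|y|^2)$.

*A sign condition.* Let $\mu$ be optimal, with marginal $q$, and set $\Phi(v,\Sigma)=D(\mathcal N(v,\Sigma)\,\|\,q)$. The first two derivatives of $\Phi$ are bounded on the relevant range, uniformly in $f$ and $\mu$. Define
$$m_i(x)=\partial_\Sigma\Phi\big(Hx,\Sigma_f(x)\big)[h_ih_i^\top].$$
This function extends holomorphically to $\Omega$. We have $\Phi=-\frac12\log\det(2\pi e\Sigma)-\int\log q\;d\mathcal N(v,\Sigma)$, so the heat equation gives
$$m_i=-\tfrac12\,h_i^\top\Sigma_f^{-1}h_i+\tfrac12\,\partial_v^2\Phi[h_i,h_i].$$

Suppose $x\in\operatorname{supp}\mu$ and $|x_i|<1$. Then $x$ maximizes $\Phi(Hx,\Sigma_f(x))$, so the second derivative of this function in $x_i$ is nonpositive. By Cauchy's estimates, $f'$ and $f''$ are $O(\delta)$ on $[-1,1]$. Hence $\partial_v^2\Phi[h_i,h_i]\le C\delta$. Because $h_i\ne0$, shrinking $\delta$ ensures that
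$$m_i(x)<0\quad\text{whenever }x\in\operatorname{supp}\mu\text{ and }|x_i|<1. \tag{7}$$

*The random profile.* Let
$$f=f^0+\varepsilon\sum_N\rho^{-N}(N+1)^{-2}\,\theta_NT_N,$$
where $\varepsilon$ keeps the norm of the series below $\delta/2$. If one realization has norm below $\delta$, then all have norm below $2\delta$. As in section A.2, it suffices to treat such $f^0$.

In direction $T_N$ we have $S_N(x)=\sum_iT_N(x_i)\,m_i(x)$. The argument for (4) applies unchanged. So almost surely some $A$ satisfies
$$\Big|\int S_N\,d\sigma\Big|\le A\gamma^N\|W\sigma\|_q$$
for all $N$ and all transfers $\sigma$ on the support of an optimal input.

*Finite support.* Suppose such a support is infinite. Then it has an infinite subset $\Gamma$ in the relative interior of one face of the cube. Let $\mathcal I$ be the set of free coordinates of that face, and take $Z$ from Lemma 4. On $Z$, each coordinate outside $\mathcal I$ is identically $1$ or $-1$.

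Partition $\mathcal I$ into classes of coordinates that are identically equal on $Z$. For a class $G$, let $m_G=\sum_{i\in G}m_i$. By (7), $m_G<0$ on $\Gamma$, so $m_G$ is not identically zero on $Z$. We can therefore choose $z\in Z^+$ at which every $m_G$ is nonzero and different classes take different values.

Let $\zeta_G=\zeta(z_i)$ for $i\in G$. These numbers are distinct, and one has modulus greater than $\gamma$. In $S_N(z)$, the terms $\zeta_G^{-N}$ and the coordinates outside $\mathcal I$ contribute a bounded amount. Part 3 of Lemma 4 thus gives
$$\sum_Gm_G(z)\,\zeta_G^N=O(\gamma^N).$$
So the generating function $\sum_Gm_G(z)/(1-\zeta_G\tau)$ has no pole in $|\tau|<1/\gamma$. But it has a pole at each $1/\zeta_G$, a contradiction.

Finally, distinct Gaussian densities are linearly independent (Yakowitz and Spragins, 1968). If $H$ is injective, two finitely supported inputs with the same marginal therefore coincide. ∎
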